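\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vU}{\mathbf U}
\newcommand{\vV}{\mathbf V}
\newcommand{\vW}{\mathbf W}
\newcommand{\cO}{\mathcal O}
\newcommand{\so}{\mathfrak o}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Symmetry and everywhere regularity of diffusion systems]{The exact symmetry condition for everywhere regularity of nonlinear diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system
$$\vu_t-\Delta[\nabla\Phi(\vu)]=0$$
with $N$ components in $n$ space dimensions, where $\Phi$ is uniformly convex. Trokhimtchouk proved that bounded weak solutions are H\"older continuous if $\Phi$ is invariant under $O(N)$. We show that such a theorem holds for a closed subgroup $G\subset O(N)$ if and only if $n\le2$, or $N=1$, or $G$ is transitive on the unit sphere. The main step is the construction of a bounded solution with only two components, in three dimensions, which becomes discontinuous although the potential and the data are smooth.
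\end{abstract}

\maketitle
\noindent Mathematics Subject Classification: 35K40 $\cdot$ 35K55 $\cdot$ 35B65 $\cdot$ 35B44
\tableofcontents

\section{Introduction}

By the theorems of De Giorgi, Nash and Moser, weak solutions of a single uniformly parabolic equation in divergence form are H\"older continuous. For quasilinear \emph{systems} one has in general only \emph{partial regularity} \cite{GS}. Solutions that become singular in finite time were found by Star\'a, John and Mal\'y \cite{SJM,SJ} in dimensions $n\ge3$, and by Mooney \cite{Mooney} in the plane. \emph{Everywhere regularity} therefore needs special structure, as in the work of Uhlenbeck \cite{Uhl}, Wiegner \cite{Wie}, and Bul\'\i\v cek and Frehse \cite{BF}.

Trokhimtchouk \cite{Tro} considered the \textbf{nonlinear diffusion systems}
\begin{equation}\label{eq:main}
\vu_t-\Delta[\nabla\Phi(\vu)]=0,
\end{equation}
where $x\in\R^n$, the function $\vu$ takes values in $\R^N$, and
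\begin{equation}\label{eq:convex}
\Phi\in C^2(\R^N),\qquad \lambda I\le\nabla^2\Phi\le\Lambda I,\qquad 0<\lambda\le\Lambda<\infty .
\end{equation}
He proved that bounded weak solutions are everywhere H\"older continuous if $\Phi(u)$ depends only on $|u|$. For general $\Phi$ he showed that their singular set has vanishing $(n-2)$-dimensional parabolic measure. Partial regularity for other systems with an entropy is proved in \cite{BRZ}.

There are reasons to hope that the symmetry of $\Phi$ is superfluous. The counterexamples above are not of the form \eqref{eq:main}. The flow of \eqref{eq:main} contracts $H^{-1}$, and its stationary solutions are regular because $\nabla\Phi(\vu)$ is then harmonic. Two components look particularly favourable: global regularity in every dimension was recently obtained by Bai, Guo and Zhou \cite{BGZ} for the two-species SKT system, and by Bothe \cite{Bothe} for the ternary Maxwell--Stefan system.

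In this paper we determine exactly how much symmetry is needed. Let $G$ be a closed subgroup of $O(N)$. We prove (Theorem \ref{thm:class}) that \emph{all bounded weak solutions are continuous, for all smooth $G$-invariant $\Phi$ satisfying \eqref{eq:convex}, if and only if}
$$
n\le2,\qquad\text{or}\qquad N=1,\qquad\text{or}\qquad G\text{ is transitive on }S^{N-1}.
$$
In these cases every weak solution, bounded or not, is locally H\"older continuous. Taking $G$ trivial settles the regularity question for general $\Phi$ for every pair $(n,N)$. For $n\ge3$ and $N\ge2$, radial symmetry cannot be replaced by any weaker orthogonal symmetry.

Sufficiency follows from \cite{Tro} and standard arguments. The new part is necessity, and it rests on a singular solution with $n=3$ and $N=2$ (Theorem \ref{thm:example}). Having only two components is what allows us to treat every non-transitive group.

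We use a self-similar ansatz, as in \cite{SJ,Mooney}. We choose the solution first and then extend a convex function from its image. This is the plan followed for singular minimizers by \v Sver\'ak and Yan \cite{SY}, and by Mooney and Savin \cite{MS}, whose example also maps $\R^3$ to $\R^2$. The difficulty here is that the image of our solution has interior points, so that the existence of a potential is a nonlinear partial differential equation for the profile. We solve it exactly with profiles that are polynomial in one angular variable. One function of the radius remains free, and we use it to obtain convexity.

We close with notation. A weak solution is a distributional solution that lies locally in $C_tL^2_x\cap L^2_tH^1_x$. We write $\Psi$ for the Legendre transform of $\Phi$ and $\vv=\nabla\Phi(\vu)$, so that \eqref{eq:main} reads $\vu_t=\Delta\vv$, $\vu=\nabla\Psi(\vv)$. For functions of $r>0$ we put
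$$D=r\,\frac{d}{dr},\qquad ds=\frac{dr}{r}.$$
The notation $f=\cO(\rho)$ means that $|D^if|\le C_i\rho$ for \emph{every} $i\ge0$. For a family of functions, $f=\so(\rho)$ means in addition that each $C_i$ tends to zero in the limit under discussion. The symbols $O$ and $o$ have their usual meaning, and $f\asymp g$ means that $f/g$ lies between positive constants. Finally, $\chi$ is a fixed smooth nondecreasing function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\section{Everywhere regularity of diffusion systems}

We use two results of \cite{Tro} (Theorems 3.2 and 5.3 of the arXiv version).

\begin{theorem}[Trokhimtchouk]\label{thm:tro}
Assume \eqref{eq:convex} and let $\vu$ be a weak solution of \eqref{eq:main}. Then $\vu_t,\nabla^2\vv\in L^2_{loc}$. If $\Phi$ is radial and $\vu$ is bounded, then $\vu$ is locally H\"older continuous.
\end{theorem}

We also recall that for smooth $\Phi$ a weak solution is smooth on every open set where it is continuous. This follows from the regularity criterion of \cite{GS}, Caccioppoli's inequality and Schauder theory.

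\begin{theorem}[Regular cases]\label{thm:regular}
Assume \eqref{eq:convex}. If $N=1$, or $\Phi$ is radial, or $n\le2$, then every weak solution of \eqref{eq:main} is locally H\"older continuous.
\end{theorem}

\begin{proof}
The case $N=1$ is the De Giorgi--Nash theorem. If $\Phi(u)=\varphi(|u|)$, then $\vv$ has the direction of $\vu$ and $|\vv|=\varphi'(|\vu|)$. Kato's inequality gives
$$|\vu|_t\le\Delta|\vv|=\operatorname{div}(\varphi''(|\vu|)\nabla|\vu|).$$
Nonnegative subsolutions are locally bounded \cite[Chapter VI]{Lie}, so Theorem \ref{thm:tro} applies.

For $n\le2$ we use a standard higher integrability argument; compare \cite{NS}. Put $A=\nabla^2\Psi(\vv)$ and let $\vw$ be $\vv$ times a cutoff function. By Theorem \ref{thm:tro} and the parabolic Sobolev embedding, $\mathbf f=A\vw_t-\Delta\vw$ lies in $L^2\cap L^4$. The operator $T=\partial_t(\lambda^{-1}\partial_t-\Delta)^{-1}$ has norm $\lambda$ on $L^2$ and is bounded on $L^4$, and
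$$\vw_t=T\big(\mathbf f+(\lambda^{-1}I-A)\vw_t\big),\qquad |\lambda^{-1}I-A|\le\lambda^{-1}-\Lambda^{-1}.$$
By interpolation the right side is a contraction both on $L^2$ and on $L^p$ for some $p>2$. Hence $\vw_t,\nabla^2\vw\in L^p$. Since $p>(n+2)/2$, the function $\vw$ is H\"older continuous.
\end{proof}

\section{Self-similar solutions}

Until Section \ref{sec:sym} we take $n=3$ and $N=2$. For $t<0$ put $y=x/\sqrt{-2t}$ and $r=|y|$. The functions $\vu=\vU(y)$ and $\vv=\vV(y)$ satisfy $\vu_t=\Delta\vv$ exactly when
\begin{equation}\label{eq:profile}
\Delta\vV=y\cdot\nabla\vU .
\end{equation}
For the relation $\vU=\nabla\Psi(\vV)$ to hold, the form $\vU\cdot d\vV$ must also be closed.

Define $\phi>0$ by
$$\phi(r)^3=\frac{105}{8}\int_0^r\rho^2\Big(1-\frac{\rho^2}{r^2}\Big)^2e^{-\rho^2/2}\,d\rho .$$
Integration by parts gives $(D^2+D-12)\phi^3=-r^2D\phi^3$. The function $\phi/r$ is decreasing, is smooth in $r^2$, and equals $1$ at $0$. The function $\phi$ is increasing and is smooth in $r^{-2}$ at infinity. Thus $\mu=D\phi/\phi$ satisfies
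\begin{equation}\label{eq:mu}
0<\mu<1,\qquad D\mu=(1-\mu)(4+3\mu)-r^2\mu,\qquad \lim_{r\to\infty}r^2\mu=4 .
\end{equation}
With $z=\phi(r)y_1/r$ and a parameter $\eps>0$, our ansatz is
\begin{equation}\label{eq:ansatz}
\begin{aligned}
\vV&=\big(wz-\eps z^3,\ \eps^{-1/2}(m+\eps q\phi^{-2}z^2)\big),\\
\vU&=\big(bz+\eps z^3,\ \eps^{-1/2}(M+\eps Q\phi^{-2}z^2)\big),
\end{aligned}
\end{equation}
where $w,b,m,M,q,Q$ depend on $r$.

We call a smooth function $q$ on $(0,\infty)$ together with a constant $\omega$ a \textbf{datum}. The other functions are found from the datum by solving, in this order,
\begin{gather}
Q=\omega+r^{-2}(D+3)q,\qquad S=r^2(Q\,Dq-q\,DQ),\label{eq:Q}\\
D\eta=-\frac{2S}{3r^2\phi^4},\qquad\eta(0)=1,\label{eq:eta}\\
D^2w+(1+2\mu+r^2)Dw+2(1-\mu^2)w=r^2(\mu\eta+D\eta)+6\eps\phi^2,\quad w(0)=\tfrac1{20},\label{eq:w}\\
b=\eta-w,\qquad J=\tfrac12r^2\phi^2(b\,Dw-w\,Db),\label{eq:J}\\
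q\nu-r^2QX=J,\qquad\text{where }\nu=(D+1)X+2\eps q,\label{eq:X}\\
Dm=X,\qquad r^2DM=\nu,\qquad m(0)=M(0)=0.\label{eq:m}
\end{gather}
Each equation is linear in its unknown, and all of them make sense for $\eps=0$. Note that $r^2DQ=(D^2+D-6)q$.

\begin{lemma}[Reduction]\label{lem:reduction}
If \eqref{eq:Q}--\eqref{eq:m} hold and $\eps>0$, then \eqref{eq:profile} holds for $y\ne0$, and $\vU\cdot d\vV$ is closed on $\{(r,z):r>0,\ z\in\R\}$.
\end{lemma}

\begin{proof}
Use the coordinates $r$ and $\zeta=z/\phi=y_1/r$. For a radial function $f$,
$$r^2\Delta(f\zeta^k)=(D^2+D-k(k+1))f\,\zeta^k+k(k-1)f\zeta^{k-2}.$$
The coefficients of $\zeta^3$, $\zeta^2$ and $1$ in \eqref{eq:profile} agree by the equations for $\phi$, $Q$ and $M$. The coefficient of $\zeta$ gives $(D^2+D-2)(\phi w)-6\eps\phi^3=r^2D(\phi b)$, which is \eqref{eq:w} by \eqref{eq:mu}. Finally, differentiating at fixed $\zeta$,
$$r^2(D\vU\cdot\vV_\zeta-D\vV\cdot\vU_\zeta)=2\zeta(q\nu-r^2QX-J)-\eps\zeta^3(3r^2\phi^4D\eta+2S)=0.$$
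\end{proof}

By \eqref{eq:eta} we can write $J$ in two ways, the first suited to small $r$ and the second to large $r$:
\begin{align}
J&=j_1+\gamma_1S,& j_1&=\tfrac12r^2\phi^2\eta\,Dw,&\gamma_1&=w/(3\phi^2),\label{eq:Jin}\\
J&=j-\gamma S,& j&=-\tfrac12r^2\phi^2\eta\,Db,&\gamma&=b/(3\phi^2).\label{eq:Jout}
\end{align}
Moreover, \eqref{eq:w} says that
\begin{equation}\label{eq:Db}
-r^2Db=r^2\mu\eta+6\eps\phi^2-2(1-\mu^2)w-(1+2\mu)Dw-D^2w .
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
Let $0\le\eps\le1$ and
\begin{equation}\label{eq:growth}
S=\cO(\min\{r^7,r^{3/2}\}).
\end{equation}
Then \eqref{eq:eta} and \eqref{eq:w} have a unique bounded solution, and for some constants $j_\infty,\gamma_\infty$
\begin{gather*}
Dw=\cO(r^2),\qquad j_1=\cO(r^6),\qquad \gamma_1=\tfrac1{60}r^{-2}+\cO(1)\qquad\text{on }(0,1],\\
Db=\cO(r^{-2}),\quad j=j_\infty+\cO(r^{-1/2}),\quad\gamma=\gamma_\infty+\cO(r^{-2})\quad\text{on }[1,\infty).
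\end{gather*}
The bounds depend only on those in \eqref{eq:growth}. Suppose that a family satisfies \eqref{eq:growth} uniformly, that $S$ converges in $C^\infty_{loc}(0,\infty)$, and that $\eps$ converges. Then $\eta$ and $w$ differ from the limiting solution by $\so(1)$ and $\so(\min\{r^2,1\})$. Consequently $j_1$ and $\gamma_1$ differ from their limits by $\so(r^6)$ and $\so(1)$ on $(0,1]$, and $j$ and $\gamma$ by $\so(1)$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
We have $D\eta=\cO(\min\{r,r^{-1/2}\})$. For a convergent family, therefore, $D\eta$ converges in $L^1(ds)$ and every $D^i\eta$ converges uniformly.

Put $\mathcal L=D+1+2\mu+r^2$ and write \eqref{eq:w} as $\mathcal L(Dw)=g-2(1-\mu^2)w$. Since $g$ and $1-\mu^2$ are $\cO(r^2)$, this is a uniquely solvable Volterra equation near $0$. It implies
$$D\Big(\frac{|Dw|}{1+r^2}\Big)+|Dw|\le\frac{|g|+2(1-\mu^2)|w|}{1+r^2}.$$
Both $g/(1+r^2)$ and $(1-\mu^2)/(1+r^2)$ lie in $L^1(ds)$, so Gronwall's lemma bounds $w$. If $f$ is bounded near $0$ and $|\mathcal Lf|\le Cr^2$, then $|f|\le Cr^2/(1+r^2)$ by comparison. Apply this to $Dw$, and then successively to $D^2w,D^3w,\dots$, using
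$$\mathcal L(Df)=D(\mathcal Lf)-(2D\mu+2r^2)f.$$
We obtain $Dw=\cO(\min\{r^2,1\})$. These estimates are linear in $(\eta,\eps,w(0))$, so they apply to differences. The remaining assertions follow from \eqref{eq:Jin}--\eqref{eq:Db}.
\end{proof}

\begin{lemma}[The case $S=0$]\label{lem:rigid}
For $S=0$ and $\eps=0$ we have $\frac1{20}\le w,b\le\frac{19}{20}$. The corresponding function $J=\bar J$ satisfies $\bar J\asymp\min\{r^6,1\}$, and $D\log\bar J$ tends to $6$ at $0$ and to $0$ at infinity.
\end{lemma}

\begin{proof}
Here $\eta=1$. By \eqref{eq:mu}, the function $f=-D\mu$ solves $Df+(1+6\mu+r^2)f=2r^2\mu$. Comparison gives $0<f\le\frac29r^2$. Hence $\mathcal Lf=2r^2\mu-4\mu f$ lies between $\frac{10}9r^2\mu$ and $2r^2\mu$. Also
$$2(1-\mu^2)\le\tfrac47(1-\mu)(4+3\mu)\le\tfrac47r^2\mu .$$
As long as $0<w<1$, we thus have $\frac37r^2\mu\le\mathcal L(Dw)\le r^2\mu$, and so
$$\tfrac3{14}f\le Dw\le\tfrac9{10}f .$$
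Since $\int_0^\infty f\,ds=1$, the bounds on $w$ and $b$ hold for all $r$. We have $\bar J=\frac12r^2\phi^2Dw$ and $f\asymp\min\{r^2,r^{-2}\}$, which gives the size of $\bar J$. The limit at $0$ follows from \eqref{eq:w}, which gives $Dw=cr^2+\cO(r^4)$ with $c>0$. The limit at infinity follows from $\bar J=j$ and Lemma \ref{lem:stab}.
\end{proof}

\section{The key lemma}

For small $\eps$, convexity of the potential will come from the positivity of $w$, $b$, $X$ and $\nu$. In this section we obtain this positivity for $\eps=0$, with a negative function $q=-P$. Put
$$K=\frac{r^2Q}{q}=3+\frac{DP}{P}-\frac{\omega r^2}{P},\qquad\text{and, where }Q\neq0,\qquad \xi=-\frac{J}{r^2Q}.$$
Then $S=P^2(2K-DK)$, and \eqref{eq:X} becomes
\begin{equation}\label{eq:X0}
\nu=(D+1)X=KX-J/P .
\end{equation}
Where $K\ne0$, the function $Y=r\nu/K=r(X-\xi)$ satisfies
\begin{equation}\label{eq:Y}
DY=KY-D(r\xi).
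\end{equation}
We will control the sign of $\nu$ by making $r\xi$ increasing.

\begin{lemma}[Key Lemma]\label{lem:key}
There is a datum $(-P,\omega)$ with $P>0$ and $\omega>0$ such that, for $\eps=0$:
\begin{enumerate}
\item[(a)] $P/r^2$ is a smooth function of $r^2$ with value $\omega/5$ at $0$, and $P=c_0r^{-1/2}+\cO(r^{-5/2})$ at infinity, with $c_0>0$;
\item[(b)] $\inf w>0$ and $\inf b>0$;
\item[(c)] the solution of \eqref{eq:X0} that is bounded near $0$ has $\nu>0$ on $(0,\infty)$, and $\nu\asymp r^4$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first three steps we build models for large, intermediate and small $r$. Then we glue them, match the solutions of \eqref{eq:X0}, and check the sign of $\nu$.

\smallskip\noindent\emph{Step 1. The outer model.}
For $0<\delta\le1$ let
$$\hat P=(1+16\delta p)^{-1/16},\qquad p=2-r^2+4r^6+r^8 .$$
Let $\hat Q,\hat S,\hat K$ belong to the datum $(-\hat P,1)$. In place of \eqref{eq:J} we \emph{define} $\hat J=6-\hat S$, and we put $\hat\xi=-\hat J/(r^2\hat Q)$. We claim that there are $R_1>1$ and $\delta_0>0$ such that for $\delta<\delta_0$:
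\begin{gather}
\hat Q\ge\tfrac12\quad\text{and}\quad(D+1)\hat\xi\ge c_\delta r^{-1/2}>0\quad\text{on }[R_1,\infty),\label{eq:out1}\\
(D+1)\hat X=\hat K\hat X-\hat J/\hat P>0\quad\text{on }(0,R_1]\text{ for some function }\hat X.\label{eq:out2}
\end{gather}

Let $h=16\delta p/(1+16\delta p)$ and $\ell=Dp/p=8+\cO(r^{-2})$. Then $Dh=\ell h(1-h)$, $D\hat P=-\ell h\hat P/16$ and $0\le1-\hat P^2\le h$. For large $r$, uniformly in $\delta$, we get $\hat Q=1+\cO(r^{-2})$ and
$$\hat\xi=-D\hat P-\frac{6(1-\hat P^2)+\hat P(D^2+D)\hat P}{r^2\hat Q}=\frac{\ell h\hat P}{16}+\cO(hr^{-2}).$$
Now $D\log(\ell h\hat P)\ge-\frac12-O(r^{-2})$ and $\hat P\ge cr^{-1/2}$. Hence $(D+1)\hat\xi\ge h\hat P/8$ for $r\ge R_1$, with $R_1$ independent of $\delta$. This proves \eqref{eq:out1}.

On $(0,R_1]$ we have $\hat P=1-\delta p+\cO(\delta^2)$, $\hat K=3-r^2+O(\delta)$ and
$$-\hat J/\hat P=\delta(D^2-2D-12+r^2D)p+O(\delta^2)=\delta(D-2+r^2)X_1+O(\delta^2),$$
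where $X_1=12-2r^2+12r^6+8r^8$. Solve the equation in \eqref{eq:out2} with $\hat X(1)=\delta X_1(1)$. Integration towards $0$ is stable, because $\hat K-1\ge\frac12$ on $(0,1]$. So $\hat X=\delta X_1+O(\delta^2)$ uniformly on $(0,R_1]$, and
$$(D+1)\hat X=\delta(12-6r^2+84r^6+72r^8)+O(\delta^2)\ge6\delta-O(\delta^2).$$
This proves \eqref{eq:out2}.

\smallskip\noindent\emph{Step 2. The intermediate model.}
We construct a datum $(-P_0,0)$ with $P_0>0$, equal to $ar^{7/2}$ near $0$ and to a constant $P_1$ near infinity, for which (b) holds and
\begin{gather}
K\asymp1,\qquad J\asymp\min\{r^5,1\},\qquad D\log(r\xi)\ge\tfrac13,\label{eq:mid1}\\
P_1=P_*\hat P(0)\ \text{ for some }\delta\in(0,\delta_0),\qquad\text{where }P_*=\big(j_\infty/(6\gamma_\infty)\big)^{1/2}.\label{eq:mid2}
\end{gather}

By Lemma \ref{lem:rigid} there is a smooth $H>0$, equal to $\frac{13}2r^{7/2}$ on some interval $(0,r_1]$ and constant near infinity, with $D\log H\le\frac12+D\log\bar J$. Let $\bar P=r^{-3}\int_0^r\rho^2H\,d\rho$, and consider first the datum $(-a\bar P,0)$. It has $K=H/\bar P\asymp1$ and $\xi=J/(aH)$, and $S=13a^2r^7$ on $(0,r_1]$. By Lemma \ref{lem:stab}, as $a\to0$,
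$$J=\bar J(1+\so(1))+\tfrac{13}{60}a^2r^5\ \text{ on }(0,r_1],\qquad J=\bar J(1+\so(1))\ \text{ on }[r_1,\infty).$$
So we can fix $a>0$ for which (b) and \eqref{eq:mid1} hold. At infinity $J$ tends to $j_\infty-6\gamma_\infty a^2\bar P(\infty)^2$. Therefore $a\bar P(\infty)<P_*$, with $P_*$ computed for this datum.

Fix $P_1$ with $(1+32\delta_0)^{-1/16}<P_1/P_*<1$, and set
$$\log P_0=(1-\chi_L)\log(a\bar P)+\chi_L\log P_1,\qquad\chi_L=\chi(L^{-1}\log r).$$
Nothing changes for $r\le e^L$. For $r\ge e^L$, as $L\to\infty$, we have $DP_0=\so(1)$ and, by Lemma \ref{lem:stab},
$$K=3+\so(1),\qquad J=6\gamma_\infty(P_*^2-P_0^2)+\so(1).$$
Here $P_0$ stays in a compact subinterval of $(0,P_*)$, so $J\asymp1$ and $D\log(r\xi)=1+o(1)$. The new value of $P_*$ tends to the old one. Thus (b), \eqref{eq:mid1} and \eqref{eq:mid2} hold for large $L$. From now on $P_0$, $P_*$, $\gamma_\infty$ and $\delta$ are fixed.

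\smallskip\noindent\emph{Step 3. The inner model.}
Let $0<r_2<1$. Choose a smooth function $\ell_0$ with $\ell_0=4$ near $0$, $\ell_0\ge4$ on $(0,r_2]$, $D\ell_0<0$ on $(r_2,1)$, and $\ell_0=0$ on $[1,\infty)$. For $\sigma\in[\frac{11}2,\frac{13}2]$ and a new large constant $L$ put
$$K_\sigma=\Big(\sigma+\big(\tfrac{13}2-\sigma\big)\chi(L^{-1}\log r)\Big)\exp\Big(-\int_r^\infty\ell_0\,ds\Big),$$
$$E=\exp\Big(-\int_0^rK_\sigma\,ds\Big),\qquad Z_\sigma=5\int_0^r\rho^4E\,d\rho,\qquad P_\sigma=\frac{Z_\sigma}{r^3E}.$$
The datum $(-P_\sigma,5)$ has $K=K_\sigma$. The function $P_\sigma/r^2$ is smooth in $r^2$ and equals $1$ at $0$. For large $r$ we have $P_\sigma=c_\sigma r^{7/2}-\frac{10}3r^2$ with $c_\sigma>0$. With $\ell=D\log K_\sigma$, we have $S_\sigma=P_\sigma^2K_\sigma(2-\ell)$, so that $-S_\sigma\asymp r^8$ near $0$.

The model for $\xi$ is a positive multiple of $\xi_\sigma=r^{-2}P_\sigma(2-\ell)$. We claim that
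\begin{equation}\label{eq:in1}
D(r\xi_\sigma)>0\quad\text{wherever }\xi_\sigma\ge0 .
\end{equation}
Since $K_\sigma$ is nondecreasing,
$$DZ_\sigma=5r^5E=5\int_0^r(5-K_\sigma)\rho^4E\,d\rho\ge(5-K_\sigma)Z_\sigma .$$
Hence $D\log P_\sigma\ge2$, and $D(r\xi_\sigma)\ge r^{-1}P_\sigma(2-\ell-D\ell)$ where $\ell\le2$. This is positive for $r<1$ by the choice of $\ell_0$, and for $r\ge1$ because $\ell=\cO(1/L)$ there.

Next consider
$$I(\sigma)=\int_0^\infty Z_\sigma r^{-4}(DK_\sigma-2K_\sigma)\,ds=\int_0^\infty K_\sigma r^{-4}(2Z_\sigma-DZ_\sigma)\,ds .$$
Let $r_2\to1$, $\int_{r_2}^1\ell_0\,ds\to\infty$ and $L\to\infty$. Then $K_\sigma$ tends to $0$ for $r<1$ and to $\sigma$ for $r>1$, and $E\to\min\{1,r^{-\sigma}\}$. Both $Z_\sigma$ and $DZ_\sigma$ are uniformly $O(\min\{r^5,1\})$. By dominated convergence,
$$I(\sigma)\longrightarrow\sigma\Big(\frac12-\frac5{2(\sigma-1)}\Big)=\frac{\sigma(\sigma-6)}{2(\sigma-1)} .$$
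We fix $\ell_0$ and $L$ so that
\begin{equation}\label{eq:in2}
I(\tfrac{11}2)<0<I(\tfrac{13}2).
\end{equation}

\smallskip\noindent\emph{Step 4. Gluing.}
For small $r_0>0$ put
$$\kappa=ar_0^{7/2}/c_\sigma,\qquad\omega=5\kappa r_0^{-2}\asymp r_0^{3/2},\qquad R=(P_*/\omega)^{1/2},$$
$$P(r)=P_0(r)\bigg[(1-\chi(r))\frac{\kappa P_\sigma(r/r_0)}{ar^{7/2}}+\chi(r)\frac{\hat P(r/R)}{\hat P(0)}\bigg].$$
Then $P=\kappa P_\sigma(r/r_0)$ in a fixed neighbourhood of $0$, and $P=P_*\hat P(r/R)$ in a fixed neighbourhood of infinity. In particular (a) holds.

All limits below are as $r_0\to0$ and are uniform in $\sigma$. The function $S$ of the datum $(-P,\omega)$ is $\cO(r^7)$ on $(0,1]$, $\cO(1)$ on $[1,R]$, and $\cO((r/R)^{3/2})$ on $[R,\infty)$. It converges locally to the function $S$ of Step 2. So Lemma \ref{lem:stab} applies, and (b) holds for small $r_0$.

Let $L$ be another large constant. On $[Lr_0,R/L]$, both $P/P_0-1$ and $\omega r^2/P_0$ are $\cO(L^{-3/2})$. So $K$ and $S/P_0^2$ differ from their values in Step 2 by $\cO(L^{-3/2})$. By \eqref{eq:Jin}, \eqref{eq:Jout} and \eqref{eq:mid1}, the function $J$ differs from its value in Step 2 by a factor $1+\cO(L^{-3/2})+\so(1)$. We fix $L$ so that $K>0$ and $D(r\xi)>0$ on this interval for all small $r_0$.

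On $(0,Lr_0]$ put $\rho=r/r_0$. There $K=K_\sigma(\rho)$ and, by \eqref{eq:Jin},
\begin{equation}\label{eq:Jinner}
J=\frac{\kappa^2}{60r_0^2}\Big(\rho^{-2}S_\sigma(\rho)+\cO(r_0\rho^6)\Big).
\end{equation}
Thus $J<0$ for $\rho$ in a fixed neighbourhood of $0$. On the remaining compact range of $\rho$, a positive multiple of $\xi$ tends to $\xi_\sigma$ in $C^1$. By \eqref{eq:in1}, for small $r_0$,
\begin{equation}\label{eq:mono}
\text{on }(0,R/L]:\qquad K>0,\quad\text{and}\quad D(r\xi)>0\ \text{ wherever }\xi\ge0 .
\end{equation}

On $[R/L,\infty)$ put $\rho=r/R$. There $K=\hat K(\rho)$ and $S=P_*^2\hat S(\rho)$. So \eqref{eq:Jout} and \eqref{eq:mid2} give
\begin{equation}\label{eq:Jouter}
J=\gamma P_*^2\hat J(\rho)+\so(1),\qquad\gamma=\gamma_\infty+\so(1).
\end{equation}
For $\rho\ge R_1$ it follows that $\xi=\gamma_\infty P_*\hat\xi(\rho)+\so(\rho^{-1/2})$. By \eqref{eq:out1},
\begin{equation}\label{eq:mono2}
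K<0\quad\text{and}\quad D(r\xi)>0\qquad\text{on }[R_1R,\infty).
\end{equation}

\smallskip\noindent\emph{Step 5. Matching.}
Let $X$ be the solution of \eqref{eq:X0} that is bounded near $0$. Define $Z$ by $D\log Z=\omega r^2/P$, with $Z=Z_\sigma(r/r_0)$ near $0$. On $[r_0,R]$ we have $\omega r^2/P\le C((r_0/r)^{3/2}+(r/R)^2)$, so $Z\asymp1$ there. The function $Z/(r^2P)$ is an integrating factor for \eqref{eq:X0}, and
$$\frac{r_0^4Z(R)}{R^2P(R)}\,X(R)=-\int_0^R\frac{r_0^4ZJ}{r^2P^2}\,ds .$$
The integrand is $O(\min\{(r/r_0)^5,(r_0/r)^4\})$ on $(0,1]$ and $O(r_0^4r^{-2})$ on $[1,R]$. By \eqref{eq:Jinner} and dominated convergence, the right side tends to $I(\sigma)/60$. By \eqref{eq:in2}, $X(R)$ tends to $-\infty$ for $\sigma=\frac{11}2$ and to $+\infty$ for $\sigma=\frac{13}2$. It depends continuously on $\sigma$. So for each small $r_0$ we can choose $\sigma$ with
$$X(R)=\gamma_\infty P_*\hat X(1).$$

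\smallskip\noindent\emph{Step 6. The sign of $\nu$.}
By \eqref{eq:Jouter}, $X(R\rho)$ tends to $\gamma_\infty P_*\hat X(\rho)$ in $C^1([1/L,R_1])$. By \eqref{eq:out2} we may fix $r_0$ so small that $\nu>0$ on $[R/L,R_1R]$.

At $R_1R$ we then have $Y<0$. By \eqref{eq:Y} and \eqref{eq:mono2}, $Y$ stays negative. Hence $\nu>0$ on $[R_1R,\infty)$.

Near $0$ we have $-J\asymp r^6$, $P\asymp r^2$ and $K=O(r^4)$, so $\nu\asymp r^4$. Suppose that $\nu$ has a first zero $r'<R/L$. Since $D(rX)=r\nu$, we get $\xi(r')=X(r')>0$. By \eqref{eq:mono}, $r\xi$ increases on all of $[r',R/L]$. Then \eqref{eq:Y} and $Y(r')=0$ force $Y(R/L)<0$. This contradicts $\nu(R/L)>0$, and (c) is proved.
\end{proof}

\section{A singular solution with two components}

We now pass to $\eps>0$. The tail $r^{-1/2}$ has to be replaced by one that is smooth at infinity, and to keep $\nu$ positive we must let $q$ change sign. Put $\tau=r^2/(1+r^2)\in[0,1]$, and regard $\vU$ and $\vV$ as functions of $(\tau,z)$.

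\begin{lemma}[Smooth profiles]\label{lem:close}
There is $z_0\in(0,1)$ such that for every small $\eps>0$ the system \eqref{eq:Q}--\eqref{eq:m} has a solution with the following properties.
\begin{enumerate}
\item[(a)] The functions $w,b,m,M,q\phi^{-2},Q\phi^{-2}$ are smooth in $\tau\in[0,1]$. Uniformly in $\eps$: they are bounded; $w,b\ge c>0$; $b$ and $M$ are Lipschitz in $\tau$; and $m_\tau$, $M_\tau$ have positive lower bounds on compact subsets of $(0,1)$.
\item[(b)] For $0\le\tau\le1$ and $|z|\le\phi+z_0$,
$$\det(\vV_z,\vV_\tau)>0,\qquad\det(\vU_z,\vU_\tau)>0,\qquad\vU_z\cdot\vV_z>0 .$$
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. The datum.}
Take $P$ and $\omega$ from Lemma \ref{lem:key}. For small $q_\infty>0$ and $R_\eps=\eps^{-4}$ let
$$q=q_\infty\chi(r)-P_\eps,\qquad P_\eps=\big(1-\chi(r/R_\eps)\big)P+\tfrac12c_0R_\eps^{3/2}r^{-2}\chi(r/R_\eps).$$
For large $r$, uniformly in $\eps$,
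$$DP_\eps=\cO(P_\eps),\qquad-DP_\eps\ge\tfrac13P_\eps,\qquad P_\eps\asymp r^{-2}\min\{r,R_\eps\}^{3/2}.$$
Lemma \ref{lem:stab} applies as $(q_\infty,\eps)\to0$. So $w,b\asymp1$, and for large $r$
\begin{equation}\label{eq:tail}
Q=\omega+\cO(r^{-2}),\qquad Dw=\cO(P_\eps),\qquad\xi=\gamma\,Dq+\cO(r^{-2}).
\end{equation}
Here $\xi=-J/(r^2Q)$ as before. With $\theta=q/(r^2Q)$, equation \eqref{eq:X} takes the form
\begin{equation}\label{eq:nu}
\begin{gathered}
X=\xi+\theta\nu,\qquad\theta\,D\nu=\beta\nu-F,\\
\beta=1-\theta-D\theta,\qquad F=(D+1)\xi+2\eps q .
\end{gathered}
\end{equation}
By \eqref{eq:tail} we can fix $r_1>2$, independent of small $q_\infty$ and $\eps$, such that on $[r_1,\infty)$
$$Dq>0,\qquad Q\ge\omega/2,\qquad|\theta|+|D\theta|\le\tfrac14,\qquad\xi\asymp P_\eps,$$
and such that $F\ge cr^{-1/2}$ on $[r_1,R_\eps]$.

On $(0,r_1]$ let $X$ be the solution that is bounded near $0$. On $(0,1]$ the datum is that of Lemma \ref{lem:key}. There $J$ has changed by $O(\eps r^6)$, so $X$ has changed by $O(\eps r^2)$, and $\nu=KX+J/q$ by $O(\eps r^4)$. By continuous dependence on $[1,r_1]$, we get $\nu\ge cr^4$ on $(0,r_1]$ for small $q_\infty$ and $\eps$.

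For small $q_\infty$ the function $q$ has exactly one zero $r_c>r_1$, which is independent of $\eps$ once $\eps$ is small. The number
$$\alpha=\frac{\beta(r_c)}{D\theta(r_c)}=\frac{\omega r_c^2}{Dq(r_c)}$$
is continuous in $q_\infty$ and tends to infinity as $q_\infty\to0$. We fix $q_\infty$ so that, for all small $\eps$,
\begin{equation}\label{eq:qinf}
\alpha>5,\qquad\alpha\notin\mathbb Z,\qquad4\omega w-6q_\infty b\ge c>0 .
\end{equation}
On $[R_\eps,\infty)$ we have $F\ge2\eps q_\infty-C\eps^2\ge\eps q_\infty$ for small $\eps$.

\smallskip\noindent\emph{Step 2. Positivity.}
For $r>r_1$ let $\varrho(t)$ solve $\dot\varrho=\varrho\,\theta(\varrho)$ with $\varrho(0)=r$. Let $T$ be the time at which $\varrho$ reaches $r_1$, with $T=\infty$ if $r\ge r_c$. The formula
\begin{equation}\label{eq:flow}
\nu(r)=\int_0^TF(\varrho(t))\,e^{-\int_0^t\beta(\varrho)}\,dt+\nu(r_1)\,e^{-\int_0^T\beta(\varrho)}
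\end{equation}
continues our solution of \eqref{eq:nu} up to $r_c$, and gives a solution on $(r_c,\infty)$. It shows that $c\eps\le\nu\le C$ on $[r_1,\infty)$, and that $\nu\ge c_L>0$ on each interval $[r_1,L]$. On $(0,r_c)$ we have $D(rX)=r(\nu+2\eps|q|)$, and on $[r_c,\infty)$ we have $X\ge\xi$. Therefore, with constants independent of small $\eps$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
&\nu\ge c_Lr^4,&&X\ge c_L(r^4+\eps r^2)&&\text{on }(0,L],\text{ for every }L,\\
&c\eps\le\nu\le C,\quad&&cP_\eps\le X\le Cr^{-1/2}\quad&&\text{on }[r_c,\infty).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 3. Smoothness at $r_c$.}
In this step $\eps$ is fixed, and $x=\log(r/r_c)$. Equation \eqref{eq:nu} has a regular singular point at $x=0$ with exponent $\alpha\notin\mathbb Z$. So it has a unique smooth local solution $\nu_*$, which depends linearly and boundedly on $F\in C^k$ for $k>\alpha+1$. On either side of $0$, every solution differs from $\nu_*$ by $O(|x|^\alpha)$. Thus $X-X_*=O(|x|^{\alpha+1})$, where $X_*=\xi+\theta\nu_*$. We make $X=X_*$ near $r_c$ by two small changes of $q$.

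Let $0\le\zeta\in C_c^\infty((-2,-1))$ be nonzero. Replace $q$ by
$$\tilde q=q+\sigma d^5\zeta(x/d),\qquad|\sigma|\le1,\quad d\text{ small}.$$
Since $q=O(d)$ on the support of the change, $S$ changes there by $O(d^4)$, and $DS$ by $O(d^3)$. By the proof of Lemma \ref{lem:stab}, the functions $\eta$, $w$ and $Dw$ change by $O(d^5)$. To the right of the support, $\eta$ and $w$ solve their original linear equations. Hence $\xi$ and $F$ change there by $\cO(d^5)$, and so do their continuations through these equations to a fixed neighbourhood of $x=0$. Thus $X_*$ changes by $O(d^5)$. By \eqref{eq:flow}, the same holds for $X$ on $x>0$.

To find the change of $X$ at $x=-d$, put $W=X+\gamma_1Dq$. By \eqref{eq:Jin}, equation \eqref{eq:X} reads
$$q\big[(D+1)W+(2\eps-6\gamma_1)q-D\gamma_1\,Dq\big]-r^2QW=j_1 .$$
At $r_c$ we have $r^2Q=(\alpha+1)Dq$ and $W>0$. On the support of the change, the difference $Y=\tilde W-W$ therefore satisfies
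\begin{equation}\label{eq:bump}
x\,DY-(\alpha+1)Y=\frac{W(r_c)}{Dq(r_c)}\,\sigma d^4\zeta'(x/d)+O(d^5+d|Y|).
\end{equation}
We have $Y=0$ at $x=-2d$, and integration by parts shows that $\int|t|^{-\alpha-2}\zeta'(t)\,dt\ne0$. It follows that after the change
$$X-X_*=c'\sigma d^4+O(d^5)\quad\text{at }x=-d,\qquad\text{with }c'\ne0 .$$
For small $d$ some $\sigma\in(-1,1)$ makes this zero. Then $X=X_*$ on $[-d,0]$.

Now make a second change of the same form, with $\zeta$ supported in $(1,2)$. It affects neither $X_*$ nor the solution on $x\le0$. By \eqref{eq:flow} it changes $W$ by $O(d^5)$ at $x=2d$. Before this change, $X-X_*$ was $O(d^5)$ at $x=d$. Integrating \eqref{eq:bump} from $2d$ to $d$, we again find $\sigma$ for which $X=X_*$ on $[0,d]$.

The solution is now smooth on $(0,\infty)$. The functions $F$, $\xi$, $\theta$, $D\theta$, $DQ$, $Dw$ and $Db$ have changed by $O(d^3)$. We take $d$ so small, depending on $\eps$, that the pointwise bounds of Steps 1 and 2 on these functions persist. Then so does \eqref{eq:bounds}.

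\smallskip\noindent\emph{Step 4. Smoothness at $\tau=0$ and $\tau=1$.}
Near $0$ the functions $q/r^2$, $Q/r^2$, $S/r^8$ and $\eta$ are smooth in $r^2$. The function $h=\phi w/r$, viewed as a radial function on $\R^5$, is Lipschitz near $0$ and solves
$$\Delta h=(D+1)(\phi\eta/r-h)+6\eps(\phi/r)^3 .$$
So $w$ is smooth in $r^2$. Then so are $J/r^6$, $X/r^2$ and $\nu/r^4$, and hence $m$ and $M$.

Near infinity let $x=r^{-2}$. We use the following fact. If $x^2f'=Af+B$ with $A,B\in C^k([0,x_0])$ and $A(0)\ne0$, and $f$ grows at most like a power of $1/x$, then $f\in C^k([0,x_0])$. For $k=0$, variation of constants gives $f\to-B(0)/A(0)$. The general case follows by induction, because $f'$ solves an equation of the same kind.

The functions $q,Q,S,\eta$ are smooth in $x$. By \eqref{eq:w}, the function $f=r^2Dw=-2w_x$ solves such an equation, with $A(0)=\frac12$ and with $B$ as regular as $w$. By induction $w$ is smooth in $x$. The same fact, applied to \eqref{eq:nu}, shows that $\nu$ is smooth in $x$. So are $r^2X$, $m$ and $M$. Together with Lemma \ref{lem:stab} and \eqref{eq:bounds}, this proves (a).

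\smallskip\noindent\emph{Step 5. The determinants.}
Let $|z|\le\phi+1$. Then $\vU_z\cdot\vV_z=wb+O(\eps)>0$. With $D$ now taken at fixed $z$,
\begin{align*}
\sqrt\eps\,\det(\vV_z,D\vV)&=(w-3\eps z^2)X+O\big(\eps z^2(|D(q\phi^{-2})|+|Dw|)\big),\\
\sqrt\eps\,r^2\det(\vU_z,D\vU)&=(b+3\eps z^2)\nu+\eps z^2\Gamma,
\end{align*}
where $\Gamma=(b+3\eps z^2)r^2D(Q\phi^{-2})-2Q\phi^{-2}r^2Db$.

For large $r$, the error in the first line is $O(\eps P_\eps)$, while $X\ge cP_\eps$. By \eqref{eq:mu}, \eqref{eq:Db} and \eqref{eq:tail}, up to an error $O(r^{-1/2}+\eps)$,
$$\phi^2\Gamma=b(-6q_\infty-8\omega)+2\omega(4b+2w)=4\omega w-6q_\infty b .$$
So \eqref{eq:qinf} gives $\Gamma>0$ for $r\ge L$, with $L$ independent of $\eps$. For $r\ge L$ the two lines are therefore at least $cP_\eps$ and $c\eps$.

For $r\le L$ and $|z|\le\phi+z_0$, the error in the first line is $O(\eps r^4+\eps z_0^2r^2)$, and $\Gamma=O(r^4)$. By \eqref{eq:bounds}, for small $z_0$ and $\eps$ the two lines are at least $c\eps r^2$ and $cr^4$. Since $\partial_\tau=\frac{(1+r^2)^2}{2r^2}D$, we obtain (b), including at $\tau=0$ and $\tau=1$.
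\end{proof}

The profiles are now smooth on $\R^3$ and solve \eqref{eq:profile}. The points of $\R^3$ correspond to points of the compact set $\Sigma=\{(\tau,z):0\le\tau\le1,\ |z|\le\phi\}$. Part (b) gives a locally convex potential on $\vV(\Sigma)$. This set need not be convex, so a global argument is required.

\begin{lemma}[The potential]\label{lem:potential}
For small $\eps$ there are $k>0$ and $h\in C_c^\infty(\R^2)$ such that $\Psi(v)=\frac k2|v|^2+h(v)$ is uniformly convex and $\nabla\Psi(\vV)=\vU$ on $\Sigma$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:reduction} there is a smooth function $\psi$ on $[0,1]\times\R$ with $d\psi=\vU\cdot d\vV$. Fix $(\bar\tau,\bar z)\in\Sigma$, and mark values at this point by a bar. We claim that
\begin{equation}\label{eq:B}
B=\psi-\bar\psi-\bar\vU\cdot(\vV-\bar\vV)>0\qquad\text{on }\Sigma\setminus\{(\bar\tau,\bar z)\}.
\end{equation}
By \eqref{eq:ansatz} and Lemma \ref{lem:close}(a), for bounded $z$,
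\begin{gather*}
B=\frac1\eps\int_{\bar\tau}^\tau(M-\bar M)\,m_\tau\,d\tau+O(1),\\
B_{zz}=wb+O(|\tau-\bar\tau|+\eps),\qquad B_z(\tau,\bar z)=O(|\tau-\bar\tau|+\eps).
\end{gather*}
So there is $\rho>0$, independent of $(\bar\tau,\bar z)$ and of small $\eps$, with the following property. For $|\tau-\bar\tau|\le\rho$ the function $B(\tau,\cdot)$ is uniformly convex on $|z|\le\phi(\infty)+1$, and it has a critical point $z(\tau)$ with $|z(\tau)|\le\phi+z_0$. Clearly $z(\bar\tau)=\bar z$. For $|\tau-\bar\tau|\ge\rho$ the integral has a positive lower bound, so $B>0$ there if $\eps$ is small.

Along the curve $z=z(\tau)$ we have $(\vU-\bar\vU)\cdot\vV_z=0$. Hence $\vU-\bar\vU=l(\tau)\vV_z^\perp$, where $(a_1,a_2)^\perp=(-a_2,a_1)$, and
$$\frac{d}{d\tau}B(\tau,z(\tau))=l\,\det(\vV_z,\vV_\tau).$$
At a zero of $l$ we have $\vU_\tau+z'\vU_z=l'\vV_z^\perp$, and thus $l'\,\vU_z\cdot\vV_z=\det(\vU_z,\vU_\tau)$. By Lemma \ref{lem:close}(b), $l'>0$ at every zero of $l$. Since $l(\bar\tau)=0$, the function $l$ has the sign of $\tau-\bar\tau$. This proves \eqref{eq:B}.

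Adding \eqref{eq:B} to the same inequality with the points exchanged gives $(\vU-\bar\vU)\cdot(\vV-\bar\vV)>0$. So $\vV$ is injective on $\Sigma$. Extend $\vV$ and $\psi$ smoothly across $\tau=0$ and $\tau=1$. Then $\vV$ is a diffeomorphism near $\Sigma$, and $\Psi_0=\psi\circ\vV^{-1}$ satisfies $\nabla\Psi_0(\vV)=\vU$ there for $0\le\tau\le1$. On $\vV(\Sigma)$ the Hessian of $\Psi_0$ maps $\vV_z,\vV_\tau$ to $\vU_z,\vU_\tau$. By Lemma \ref{lem:close}(b) it is positive definite. By this, \eqref{eq:B} and compactness, there are $k>0$ and a compact neighbourhood $\mathcal K$ of $\vV(\Sigma)$ with
$$\Psi_0(v)\ge\Psi_0(v')+\nabla\Psi_0(v')\cdot(v-v')+\tfrac k2|v-v'|^2\qquad(v,v'\in\mathcal K).$$

For $v\in\R^2$, write the supremum of the right side over $v'\in\mathcal K$ as $\frac k2|v|^2+h_1(v)$. It equals $\Psi_0$ on $\mathcal K$, and $h_1$ is convex and Lipschitz. We smooth $h_1$ in the usual way; compare \cite{Gho}. Let $\zeta$ be a cutoff supported in the interior of $\mathcal K$ and equal to $1$ near $\vV(\Sigma)$. Let $\tilde h_1$ be a fine mollification of $h_1$. It is convex, and it is $C^2$-close to $h_1$ on the support of $\zeta$. Hence $h_2=\zeta h_1+(1-\zeta)\tilde h_1$ is smooth and Lipschitz, with $\nabla^2h_2\ge-\frac k4I$. Finally, $h=(1-\chi(|v|/L))h_2$ satisfies $\nabla^2h\ge-(\frac k4+\frac CL)I$, and we take $L$ large.
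\end{proof}

Replacing $\Psi$ by $\Psi/k$ and $\vV(y)$ by $\vV(y/\sqrt k)$, we may assume that $k=1$. It remains to continue the solution past $t=0$, so that the singular point is an interior point.

\begin{theorem}[Singular solution]\label{thm:example}
There is a function $\Phi\in C^\infty(\R^2)$ satisfying \eqref{eq:convex}, equal to $\frac12|u|^2$ outside a compact set, for which \eqref{eq:main} has a bounded weak solution $\vu:\R^3\times\R\to\R^2$ with the following properties. It is smooth away from $(0,0)$, it is not constant, and $\vu(\rho x,\rho^2t)=\vu(x,t)$ for all $\rho>0$. In particular $\vu$ has smooth initial and boundary values on $B_1\times(-1,1)$ and is discontinuous at the origin.
\end{theorem}

\begin{proof}
Let $\Phi$ be the Legendre transform of $\Psi$. For $t<0$ put $\vv=\vV(x/\sqrt{-2t})$. As $t\to0^-$, this converges locally uniformly in $x\ne0$ to a smooth nonconstant function $\vv_0(x)$, homogeneous of degree zero. Also $|\nabla\vv|\le C/|x|$.

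Choose a smooth map $\vV_0$ equal to $\vv_0$ for $|y|\ge1$. For $t>0$ we seek $\vv=(\vV_0+\vW)(x/\sqrt{2t})$. With $A=\nabla^2\Psi(\vV_0+\vW)$ and $D=y\cdot\nabla$, the equation is the case $\sigma=1$ of
$$\Delta\vW+\sigma A\,D\vW=\sigma\mathbf f,\qquad\mathbf f=-\Delta\vV_0-A\,D\vV_0 .$$
Here $\|\mathbf f\|_{L^2(\R^3)}\le C$ for every $\vW$, because $\Delta\vV_0=O(|y|^{-2})$ and $D\vV_0$ has compact support. Let $\vW\in H^2\cap H^1_0(B_R)$ solve this equation with $0<\sigma\le1$. Multiplying by $D\vW$ gives
$$\frac12\int_{B_R}|\nabla\vW|^2+\frac R2\int_{\partial B_R}|\nabla\vW|^2+\sigma\int_{B_R}A\,D\vW\cdot D\vW=\sigma\int_{B_R}\mathbf f\cdot D\vW .$$
So $D\vW$, $\nabla\vW$ and $\Delta\vW$ are bounded in $L^2$, independently of $\sigma$ and $R$. The Leray--Schauder theorem in $H^1_0(B_R)$ gives a solution for $\sigma=1$. Letting $R\to\infty$ along a subsequence, we obtain a solution on $\R^3$ with $\vW\in L^6$ and $\nabla\vW,\Delta\vW\in L^2$. By interior $H^2$ estimates on unit balls, $\vW$ is continuous and tends to $0$ at infinity.

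Thus $\vv$ is bounded and is continuous away from the origin. Moreover $\int_{B_\rho}|\nabla\vv(x,t)|^2dx\le C(\rho+|t|^{1/2})$. The function $\vu=\nabla\Psi(\vv)$ solves \eqref{eq:main} for $t<0$ and for $t>0$, and it is continuous in time with values in $L^2_{loc}$. So it is a weak solution on $\R^3\times\R$. It is smooth away from the origin because it is continuous there.
\end{proof}

\section{Diffusion systems with symmetry}\label{sec:sym}

A non-transitive group always admits a two-dimensional plane that meets its orbits orthogonally. We use such a plane to transplant the example.

\begin{lemma}[Invariant extension]\label{lem:group}
Let $N\ge2$, and let $G\subset O(N)$ be a closed subgroup that is not transitive on $S^{N-1}$. Let $\Psi(v)=\frac12|v|^2+h(v)$ be uniformly convex on $\R^2$, with $h\in C_c^\infty$, and let $\mathcal K\subset\R^2$ be compact. Then there are a two-dimensional subspace $\Pi\subset\R^N$, identified isometrically with $\R^2$, a point $v_0\in\Pi$, and a smooth $G$-invariant function $\tilde\Psi$ on $\R^N$ satisfying \eqref{eq:convex}, such that
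$$\nabla\tilde\Psi(v_0+v)=v_0+\nabla\Psi(v)\qquad\text{for }v\in\mathcal K .$$
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$. By the principal orbit theorem \cite[Chapter IV]{Bre}, there is $p\ne0$ whose stabilizer acts trivially on the normal space $\mathcal N=(\mathfrak gp)^\perp$ of its orbit. By the tubular neighbourhood theorem, the formula $\pi(g(p+v))=v$, for $g\in G$ and small $v\in\mathcal N$, therefore defines a smooth invariant map near the orbit. Its differential at $p$ is the orthogonal projection onto $\mathcal N$.

An orbit of dimension $N-1$ would be open and closed in its sphere. So $\dim\mathcal N\ge2$. Choose a plane $\Pi\subset\mathcal N$ containing $p$. For $a\in\mathfrak g$, the skew form $av\cdot v'$ on $\Pi$ vanishes when $v=p$. Since $\dim\Pi=2$, it vanishes identically. That is,
\begin{equation}\label{eq:horizontal}
\Pi\perp\mathfrak gv\qquad\text{for every }v\in\Pi .
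\end{equation}

Write points of $\mathcal N$ as $v'+v''$ with $v'\in\Pi$ and $v''\perp\Pi$. Extend $h$ to $\mathcal N$ as $h(v')(1-\chi(|v''|/L_1))$. For large $L_1$ we still have $I+\nabla^2h\ge cI$, and $\nabla h\in\Pi$ at points of $\Pi$. For large $L$ put
$$\tilde h(v)=h\big(L\pi(v/L)\big),\qquad\tilde\Psi(v)=\tfrac12|v|^2+\tilde h(v),\qquad v_0=Lp,$$
where $\tilde h$ is extended by zero. Then $\tilde h$ is smooth, invariant and compactly supported. At $v_0+v$ with $v\in\operatorname{supp}h$, its Hessian is $\nabla^2h(v)\oplus0+O(1/L)$. By invariance, $\tilde\Psi$ is uniformly convex for large $L$.

Let $v\in\mathcal K$. The vector $\nabla\tilde h(v_0+v)-\nabla h(v)$ is orthogonal to $\mathcal N$, because $\tilde h(v_0+\cdot)=h$ near $v$ in $\mathcal N$. It is orthogonal to $\mathfrak g(v_0+v)$ by invariance and \eqref{eq:horizontal}. For large $L$ these two spaces span $\R^N$, so the vector is zero.
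\end{proof}

\begin{theorem}[Classification]\label{thm:class}
Let $n,N\ge1$ and let $G$ be a closed subgroup of $O(N)$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every smooth $G$-invariant $\Phi$ satisfying \eqref{eq:convex}, every bounded weak solution of \eqref{eq:main} in a cylinder in $\R^n\times\R$ is continuous.
\item[(ii)] For every $G$-invariant $\Phi$ satisfying \eqref{eq:convex}, every weak solution of \eqref{eq:main} is locally H\"older continuous.
\item[(iii)] $n\le2$, or $N=1$, or $G$ is transitive on $S^{N-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is transitive, invariant functions are radial. So (iii) implies (ii) by Theorem \ref{thm:regular}. Clearly (ii) implies (i).

Suppose that (iii) fails. Take $\Psi$, $\vu$ and $\vv$ from Theorem \ref{thm:example}, and regard $\vu$ and $\vv$ as functions on $\R^n\times\R$ that are independent of $x_4,\dots,x_n$. Apply Lemma \ref{lem:group} with $\mathcal K$ containing the range of $\vv$. Then
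$$v_0+\vu=\nabla\tilde\Psi(v_0+\vv),\qquad(v_0+\vu)_t=\Delta(v_0+\vv).$$
The Legendre transform of $\tilde\Psi$ is smooth and $G$-invariant, and it satisfies \eqref{eq:convex}. For this potential, $v_0+\vu$ is a bounded discontinuous weak solution. So (i) fails.
\end{proof}

\begin{remark}
The singular set of these solutions has dimension $n-3$, while by \cite{Tro} it always has vanishing $(n-2)$-dimensional parabolic measure. We do not determine its largest possible dimension, nor the smallest ratio $\Lambda/\lambda$ for which singularities occur.
\end{remark}

\end{document}
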